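\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Birational rowmotion on a rectangle\\ over a noncommutative semiring}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grinberg and Roby proved twisted periodicity and antipodal reciprocity for
birational rowmotion on a product of two chains over a noncommutative ring.
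They asked whether subtraction can be dispensed with. We prove both theorems
over every semiring, with no additional invertibility or cancellation
assumption. We also show that an orbit on the $p\times q$-rectangle which is
defined for $\max\{2,p+q-4\}$ steps is defined forever. As an application, we
prove the three conjectures of Grinberg and Roby on triangular posets, again
over every semiring.
\end{abstract}

\section*{Introduction}

This paper removes subtraction from the hypotheses of the periodicity theorem
for noncommutative birational rowmotion.

Birational rowmotion is a partial map $R$ on the labelings of a finite poset,
introduced by Einstein and Propp \cite{EP}. Over a field, it has order $p+q$ on
the rectangle $[p]\times[q]$. This was proved by Grinberg and Roby \cite{GR15},
and again by Musiker and Roby \cite{MR} and by Johnson and Liu \cite{JL22}. In
\cite[Theorems 4.7 and 4.8]{GR23}, Grinberg and Roby established a twisted form
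of this periodicity over an arbitrary ring, together with a reciprocity formula
relating the labels at antipodal elements.

Only sums, products and inverses occur in these statements, so they make sense
over a semiring. For example, the labels could be increasing bijections of
$\mathbb{R}$, added by pointwise maximum and multiplied by composition.
Question~12.1 of \cite{GR23} asks whether the two theorems remain true in this
generality; it is listed as unresolved in the 2026 survey \cite[Section
5]{GR26}. The cases known from \cite[Section 12]{GR23} are commutative
semirings, rectangles with a side of length at most $2$, and reciprocity at the
elements $(i,1)$ and $(1,j)$. There is no automatic passage from rings to
semirings. Speyer \cite{Sp} showed that the identity
$x(x+y)^{-1}y=y(x+y)^{-1}x$, which holds in every ring, can fail in a semiring.

We answer the question affirmatively (Theorems \ref{thm.per} and
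\ref{thm.rec}). The proof encodes a labeling as a system of linear equations,
on which rowmotion acts by local moves. Over a ring, elimination would show that
a certain element $z$ equals $1$. Over a semiring it only gives $z+c=1+c$, where
$c$ collects the terms that would have cancelled. We control the size of these
terms throughout the moves, and find that $c$ can be taken to be an integer. A
separate \emph{cancellation lemma} then removes this integer, provided that we
work in the universal semiring of the computation.

The linear algebra has familiar sources. The moves are noncommutative forms of
urban renewal and of the removal of bivalent vertices in planar networks
\cite{Po}; see \cite{AGPR} for their action on linear relations and \cite{GK}
for a noncommutative theory. Our way of reading a label from a system
corresponds to the ratios of minors used in \cite{GR15}, and our weights are the
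``slacks'' of \cite{GR23}. The new ingredients are the control of sizes and the
cancellation lemma.

The semiring theorem also has consequences for rings. Conjectures 13.3, 13.4 and
13.7 of \cite{GR23} predict periodicity on three triangular posets. Their
commutative cases were proved in \cite{GR15} by unfolding the triangle to a
square, a method that divides by $2$. We unfold using an infinitesimal $\eps$
with $1+\eps=1$ instead, and obtain all three conjectures (Theorems
\ref{thm.tria} and \ref{thm.delta}).

Sections \ref{sec.inv} and \ref{sec.row} contain the definitions. Section
\ref{sec.res} states the results and outlines their proof, which is completed in
Section \ref{sec.end}. Section \ref{sec.other} treats the triangles.

\section{Inverses in semirings}\label{sec.inv}

As in \cite{GR23}, a \emph{semiring} has an associative and commutative
addition, an associative multiplication with identity $1$, and both
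distributive laws. A zero is not required. We fix a semiring $\K$. A
\emph{unit} is an element with a two-sided inverse. A \emph{splitting} is a
pair $(g,h)$ of units with $g+h=1$.

\begin{lemma}\label{lem.inv}
Let $x,y$ be units. Then $x+y$ is a unit if and only if $x^{-1}+y^{-1}$ is. If
$x+y=1$, then $xy=yx$.
\end{lemma}

\begin{proof}
Both claims follow from
$x^{-1}+y^{-1}=x^{-1}(x+y)y^{-1}=y^{-1}(x+y)x^{-1}$.
\end{proof}

\section{Noncommutative birational rowmotion}\label{sec.row}

\subsection{Labelings and rowmotion}

Let $P$ be a nonempty finite poset, and let $\widehat P$ be obtained by
adjoining a least element $0$ and a greatest element $1$. A \emph{labeling} is a
map $f:\widehat P\to\K$. We always write $a=f(0)$ and $b=f(1)$. For $v\in P$,
put
\[
f^\dn(v)=\sum_{u\lessdot v}f(u),\qquad
f^\up(v)=\Big(\sum_{u\gtrdot v}f(u)^{-1}\Big)^{-1},
\]
where $u$ ranges over $\widehat P$ and $\lessdot$ is the covering relation.

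\begin{definition}
The labeling $Rf$ agrees with $f$ at $0$ and $1$, and is computed on $P$ from
top to bottom by
\begin{equation}\label{eq.R}
(Rf)(v)=f^\dn(v)\,f(v)^{-1}\,(Rf)^\up(v).
\end{equation}
If a required inverse does not exist, we put $Rf=\bot$. We also put
$R\bot=\bot$.
\end{definition}

This is the composition of toggles defined in \cite[Section 3]{GR23}.

\subsection{Well-definedness lemmas}

\begin{lemma}\label{lem.units}
Suppose that $R^\ell f\ne\bot$, where either $\ell\ge2$, or $\ell=1$ and $a$ is
a unit. Then all labels of $f,Rf,\dots,R^\ell f$ are units.
\end{lemma}

\begin{proof}
The computation inverts $b$, the labels of $f,\dots,R^{\ell-1}f$ on $P$, and the
labels of $R^\ell f$ at non-minimal elements of $P$. If $\ell\geq2$, then
\eqref{eq.R} at a minimal element shows that $a$ is a unit. The labels of
$R^\ell f$ at minimal elements are therefore products of units.
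\end{proof}

From now until Section \ref{sec.other}, let $P=[p]\times[q]$ with the
componentwise order, where $[p]=\{1,\dots,p\}$, and let $n=p+q$. For $v=(i,j)$,
put $\rank v=i+j-1$ and $v^\sim=(p+1-i,\,q+1-j)$. Thus
$\rank v+\rank v^\sim=n$.

\begin{definition}
A labeling $f$ is \emph{regular} if all its labels are units and
$f(i+1,j)+f(i,j+1)$ is a unit whenever $i<p$ and $j<q$. For regular $f$, let
$Lf$ be the labeling that agrees with $f$ at $0$ and $1$ and is computed from
bottom to top by
\begin{equation}\label{eq.L}
(Lf)(v)=f^\up(v)\,f(v)^{-1}\,(Lf)^\dn(v).
\end{equation}
\end{definition}

The labels of $Lf$ need not be units.

\begin{lemma}\label{lem.reg}
\textbf{(a)} If all labels of $f$ and of $Rf\neq\bot$ are units, then both
labelings are regular and $LRf=f$.

\textbf{(b)} If $f$ is regular and all labels of $Lf$ are units, then $Lf$ is
regular and $RLf=f$.
\end{lemma}

\begin{proof}
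A labeling $x$ by units is regular if and only if every $x^\dn(v)$ is a unit. By
Lemma \ref{lem.inv}, this is also equivalent to the existence of every
$x^\up(v)$. Both parts now follow by rearranging \eqref{eq.R} and \eqref{eq.L}.
\end{proof}

\section{The rectangle: statements of the results}\label{sec.res}

\subsection{Periodicity}

\begin{theorem}[Periodicity over a semiring]\label{thm.per}
Let $f$ be a labeling of $[p]\times[q]$ over any semiring. Suppose that
$R^mf\ne\bot$ for $m=\max\{2,\,p+q-4\}$. Then $a$ and $b$ are units,
$R^kf\neq\bot$ for all $k\ge0$, and
\[
(R^{p+q}f)(v)=ab^{-1}\,f(v)\,a^{-1}b\qquad\text{for all }v\in\widehat P.
\]
\end{theorem}

The hypothesis holds in particular if $R^{p+q}f\ne\bot$, which is what
\cite[Theorem 4.7]{GR23} assumes.

\subsection{Reciprocity}

\begin{theorem}[Reciprocity over a semiring]\label{thm.rec}
Let $f$ be a labeling of $[p]\times[q]$ over any semiring. If $R^\ell f\ne\bot$
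and $(i,j)\in P$ satisfies $\ell\ge i+j-1$, then
\[
(R^\ell f)(i,j)=a\,\big((R^{\ell-i-j+1}f)(p+1-i,\,q+1-j)\big)^{-1}\,b.
\]
\end{theorem}

We shall prove the following form, which assumes nothing about the last
labeling computed.

\begin{theorem}[Backward reciprocity]\label{thm.back}
Let $v\in[p]\times[q]$ and $\ell=\rank v$. If $f,Lf,\dots,L^{\ell-1}f$ are
regular, then
\[
(L^\ell f)(v^\sim)=b\,f(v)^{-1}a.
\]
In particular, this label is a unit.
\end{theorem}

\subsection{The structure of the proofs}

\begin{enumerate}
\item Section \ref{sec.red} derives Theorems \ref{thm.per} and \ref{thm.rec}
from Theorem \ref{thm.back}.
\item Section \ref{sec.univ} reduces Theorem \ref{thm.back} to a semiring $\U$
given by generators and relations.
\item Section \ref{sec.cancel} shows that in $\U$, an equation $z+m=1+m$ with
$m\in\mathbb{N}$ implies $z=1$.
\item Section \ref{sec.tame} adjoins signs to $\U$ and studies matrix inverses
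of controlled size.
\item Section \ref{sec.sys} realizes $L$ by moves that preserve such inverses.
\item Section \ref{sec.end} follows one entry of an inverse through $\ell$
applications of $L$.
\end{enumerate}

\section{Twisted periodicity follows from backward reciprocity}\label{sec.red}

\begin{proof}[Proof of Theorem \ref{thm.rec} using Theorem \ref{thm.back}]
If $\ell\ge2$ or $a$ is a unit, then Lemmas \ref{lem.units} and \ref{lem.reg}
let us apply Theorem \ref{thm.back} to $R^\ell f$. Rearranging gives the claim.
Otherwise $\ell=1$ and $(i,j)=(1,1)$. In the computation of $Rf$, the label $a$
occurs only as the leftmost factor of $(Rf)(1,1)$. So we may apply the case
already proved with $a$ replaced by $1$, and then multiply on the left by $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.per} using Theorem \ref{thm.back}]
Let $k\ge m$ be such that $x=R^kf\ne\bot$. Then $x,Lx,\dots,L^kx=f$ are regular.
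We claim that $L^tx$ is regular for every $t$.

Let $t>k$, and assume the claim for all smaller exponents. Let $u\in P$. If
$\rank u\le2$, then $(L^tx)(u)$ is a product of units by \eqref{eq.L}, since
elements of rank at most $2$ have a single lower cover. If $\rank u\ge3$, then
$\ell=\rank u^\sim\le n-3\le t$, and Theorem \ref{thm.back} applied to
$L^{t-\ell}x$ shows that $(L^tx)(u)$ is a unit. Lemma \ref{lem.reg}(b) proves
the claim.

Let $\Theta$ be the map that replaces each label $y$ by $ab^{-1}ya^{-1}b$. It
fixes the labels $a$ and $b$, and it commutes with $R$ by \eqref{eq.R}. Two
applications of Theorem \ref{thm.back} give $(L^nx)(v)=ba^{-1}x(v)b^{-1}a$ for
$v\in P$. That is, $x=\Theta L^nx$. Hence $Rx=\Theta L^{n-1}x\ne\bot$. By
induction, every $R^kf$ is defined. Taking $k=n$ gives $R^nf=\Theta f$.
\end{proof}

\section{Proof of reciprocity: the universal semiring}\label{sec.univ}

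Let $\Phi$ be the free group on a finite ordered alphabet. Suppose that some
letters are designated \emph{sum letters}, and that each sum letter $s$ comes
with two elements $\beta_s,\gamma_s$ of the subgroup generated by the earlier
letters. Define
\[
\U=\mathbb{N}[\Phi]\,/\,(s=\beta_s+\gamma_s\text{ for all sum letters }s).
\]
We call the elements of $\Phi$ \emph{monomials}. Their images in $\U$, denoted
by the same symbols, are units. Two formal sums of monomials are equal in $\U$
exactly when they are connected by \emph{elementary steps}. Such a step replaces
one term $\mu s\nu$ by the two terms $\mu\beta_s\nu+\mu\gamma_s\nu$, or
conversely, where $\mu,\nu\in\Phi$. In particular, only the empty sum represents
$0$.

\begin{lemma}\label{lem.univ}
It suffices to prove Theorem \ref{thm.back} over semirings of the form $\U$.
\end{lemma}

\begin{proof}
Given $f$ over $\K$, take one letter for each of its labels. Compute
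$Lf,\dots,L^{\ell-1}f$, together with the sums that express the regularity of
$f,\dots,L^{\ell-1}f$. Each addition in this computation adds two units and
produces a unit. Introduce a new sum letter for each addition. The same
computation can then be performed in $\U$. It gives a labeling $\tilde f$ for
which $\tilde f,\dots,L^{\ell-1}\tilde f$ are regular. Evaluation of letters is
a semiring homomorphism $\U\setminus\{0\}\to\K$ that sends $L^t\tilde f$ to
$L^tf$ for all $t\le\ell$.
\end{proof}

For $x,y\in\U$, write $x\lesssim y$ if $x+w=my$ for some $w\in\U$ and some
positive integer $m$. This is a preorder compatible with sums and products. A
sum is $\lesssim y$ if and only if each of its summands is. Moreover,
\begin{equation}\label{eq.cyc}
xy\lesssim1\quad\Longrightarrow\quad yx\lesssim1 .
\end{equation}
Indeed, write $x$ as a sum of monomials $\mu$. Then $\mu y\lesssim1$, and so
$y\mu=\mu^{-1}(\mu y)\mu\lesssim1$.

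\begin{lemma}\label{lem.lower}
Let $x,y\in\U$ and $m\in\mathbb{N}$. If $x\lesssim1$ and $x+m=1+y+m$, then
$1\lesssim x$.
\end{lemma}

\begin{proof}
Suppose not. We construct a ``leading coefficient'' that distinguishes the two
sides.

Let $O=\{u\in\U:u\lesssim1\}$. Consider the subsets of $O$ that contain $x$ but
not $1$, are closed under addition, and are downward closed for $\lesssim$. One
such set is $\{u:u\lesssim x\}$. By Zorn's lemma there is a maximal one, $\pp$.
Put $F=O\setminus\pp$. If $e,e'\in F$, then maximality gives $u,u'\in\pp$ with
$1\lesssim e+u$ and $1\lesssim e'+u'$. Multiplying gives
$1\lesssim ee'+u+u'$, so $ee'\in F$.

For monomials, write $\alpha\preceq\beta$ if $e\alpha\lesssim\beta$ for some
$e\in F$. This is a preorder on $\Phi$, invariant under right multiplication.
Let $\simeq$ be the associated equivalence relation. If $\alpha=\beta+\gamma$ in
$\U$, then $\beta,\gamma\preceq\alpha$. Also $\beta\simeq\alpha$ or
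$\gamma\simeq\alpha$, because $\beta\alpha^{-1}$ and $\gamma\alpha^{-1}$ have sum
$1$ and so cannot both lie in $\pp$.

We define positive rational numbers $\kappa(\alpha,\delta)$ for
$\alpha,\delta\in\Phi$, depending on $\alpha$ only through its $\simeq$-class,
such that
\[
\kappa(\alpha,\delta\delta')=\kappa(\alpha,\delta)\,\kappa(\alpha\delta,\delta').
\]
This amounts to a right action of $\Phi$ on
$(\Phi/{\simeq})\times\mathbb{Q}_{>0}$. Since $\Phi$ is free, we may prescribe
the functions $\kappa(\cdot,s)$ on classes arbitrarily, one letter $s$ at a
time. For a sum letter, put
\[
\kappa(\alpha,s)=[\alpha\beta_s\simeq\alpha s]\,\kappa(\alpha,\beta_s)
+[\alpha\gamma_s\simeq\alpha s]\,\kappa(\alpha,\gamma_s)>0,
\]
where the brackets denote truth values. For other letters, put
$\kappa(\alpha,s)=1$.

Let $\chi(\alpha)=[\alpha\simeq1]\,\kappa(1,\alpha)$. If $\mu s\nu\lesssim1$,
then
\[
\chi(\mu s\nu)=\chi(\mu\beta_s\nu)+\chi(\mu\gamma_s\nu).
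\]
Indeed, if $\mu s\nu\not\simeq1$, then all three terms vanish. If
$\mu s\nu\simeq1$, then $\mu\beta_s\nu\simeq1$ is equivalent to
$\mu\beta_s\simeq\mu s$, and likewise for $\gamma_s$. In that case the equation
is the definition of $\kappa(\mu,s)$, multiplied by
$\kappa(1,\mu)\kappa(\mu s,\nu)$.

Represent $x$ and $y$ by formal sums, and extend $\chi$ additively. In a chain
of elementary steps from $x+m$ to $1+y+m$, every monomial is $\lesssim1$, so
$\chi$ is constant along the chain. No monomial $\alpha$ of $x$ satisfies
$1\preceq\alpha$, because $e\lesssim\alpha\lesssim x$ forces $e\in\pp$. Thus
$m=1+\chi(y)+m$ in $\mathbb{Q}$ with $\chi(y)\ge0$, a contradiction.
\end{proof}

\section{The cancellation lemma}\label{sec.cancel}

\begin{lemma}[Cancellation lemma]\label{lem.cancel}
If $z\in\U$ and $z+m=1+m$ for some $m\in\mathbb{N}$, then $z=1$.
\end{lemma}

\begin{proof}
Clearly $z\lesssim1$, so Lemma \ref{lem.lower} gives $1\lesssim z$. Let $\mm$ be
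the set of all $c\in\U$ such that $c\lesssim g_1h_1+\dots+g_kh_k$ for some
splittings $(g_i,h_i)$.

\medskip\noindent\emph{Claim 1: We have $z+c=1+c$ for some $c\in\mm$.}

\medskip\noindent\emph{Claim 2: Let $u\in\U$ and let $(g,h)$ be a splitting. If
$z+c=1+c$ for some $c\lesssim u+gh$, then $z+c'=1+c'$ for some $c'\lesssim u$.}

\medskip
Claim 1, followed by repeated use of Claim 2, gives $z+c=1+c$ with
$c\lesssim0$. Then $c=0$. So it remains to prove the claims.

\medskip\noindent\emph{Proof of Claim 1.}
Represent $z$ by a formal sum. Fix a chain of $K$ elementary steps from $m+1$
copies of the monomial $1$ to $z+m$. Its $k$-th step exchanges a monomial
$\alpha_k$ with a sum of two monomials. All monomials in the chain are
$\lesssim1$.

A \emph{choice} $\sigma$ selects one of the two summands at each step. Call the
selected one $\beta_k$ and the other $\gamma_k$. Put $g_k=\beta_k\alpha_k^{-1}$
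and $w_\sigma=g_1g_2\cdots g_K$. Summing over the $2^K$ choices gives
$\sum_\sigma w_\sigma=1$.

Fix $\sigma$. Call $y\in\U$ \emph{small} if $w_\sigma^ry\in\mm$ for some $r$,
and hence for all larger $r$. The small elements are closed under addition and
downward closed for $\lesssim$. Since $w_\sigma\lesssim g_k$, an element $y$ is
small whenever $g_ky$ is. Now
\[
g_k\alpha_k=\beta_k\lesssim\alpha_k,\qquad
g_k\gamma_k=\alpha_k(\alpha_k^{-1}\beta_k)(\alpha_k^{-1}\gamma_k)\in\mm .
\]
Thus $\alpha_k$ is small if and only if $\beta_k$ is, and $\gamma_k$ is always
small.

We show that $z+c_\sigma=1+c_\sigma$ for some small $c_\sigma$. If $1$ is small,
take $c_\sigma=m$. Otherwise, put a token on each of the $m+1$ initial terms,
and run the chain. When a non-small $\alpha_k$ splits, its token moves to
$\beta_k$ and \emph{emits} $\gamma_k$. In the reverse step, the token moves from
$\beta_k$ to $\alpha_k$ and \emph{absorbs} $\gamma_k$. At all times, the tokens
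occupy exactly the non-small terms.

Let $\zeta_i$ be the term occupied by token $i$. Let $e_i$ and $d_i$ be the sums
of the monomials that it has emitted and absorbed so far. Let $y$ be the sum of
the small terms currently present. Each step preserves the equations
\[
\zeta_i+e_i=1+d_i,\qquad y+\sum_id_i=\sum_ie_i .
\]
At the end, we may number the tokens so that $\zeta_1=\dots=\zeta_m=1$ and
$z=\zeta_0+y$. The element $c_\sigma=\sum_id_i$ is small, and
\[
1+c_\sigma=1+d_0+e_1+\dots+e_m=\zeta_0+\sum_ie_i=z+c_\sigma .
\]

Finally, choose $r\ge1$ with $w_\sigma^rc_\sigma\in\mm$ for all $\sigma$. Expand
$1=(\sum_\sigma w_\sigma)^{r2^K}$ as a sum of products $e$. Each $e$ contains
some factor $w_\sigma$ at least $r$ times, and its other factors are
$\lesssim1$. For this $\sigma$, we have $ec_\sigma\in\mm$ and
$ez+ec_\sigma=e+ec_\sigma$. Summing over the products $e$ proves Claim 1.

\medskip\noindent\emph{Proof of Claim 2.}
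Write $x\equiv y$ if $x+c'=y+c'$ for some $c'\lesssim u$. This equivalence
relation respects addition and left multiplication by $g$ and $h$. By the
hypothesis and $gh\lesssim ghz$, there is an integer $M\ge1$ with
\begin{equation}\label{eq.cat}
z+Mgh\equiv1+Mgh,\qquad z+Mghz\equiv1+Mghz .
\end{equation}
Since $gh$ is a summand of $1=(g+h)^2$, it follows that $z+M\equiv1+M$ and
$z+Mz\equiv1+Mz$. Hence every integer $k\ge2M$ satisfies
\begin{equation}\label{eq.mult}
k\equiv M+(k-M)z\equiv kz .
\end{equation}
Let $d=2M$. As $g$ and $h$ commute, we have $1=g^d+h^d+\xi$, where
\[
\xi=\sum_{0<k<d}\binom dk g^kh^{d-k}.
\]
Every coefficient in $\xi$ is at least $2M$, so $\xi\equiv\xi z$ by
\eqref{eq.mult}. The term $dg^{d-1}h=dg^{d-1}h(g+h)^2$ of $\xi$ has
$Mg^{d+1}h$ as a summand. Multiplying the first relation in \eqref{eq.cat} by
$g^d$ therefore gives $g^dz+\xi\equiv g^d+\xi$. Likewise
$h^dz+\xi\equiv h^d+\xi$. Altogether,
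\[
1=g^d+h^d+\xi\equiv g^dz+h^dz+\xi\equiv g^dz+h^dz+\xi z=z. \qedhere
\]
\end{proof}

\section{Proof of reciprocity: signs and tame inverses}\label{sec.tame}

\subsection{Signs}

We use a variant of the familiar symmetrization of a semiring by pairs (see
\cite{AGG}). Give $\U\times\U$ componentwise addition and the product
$(x,y)(u,v)=(xu+yv,\,xv+yu)$. Call $x+y$ the \emph{size} of $(x,y)$; it is
additive and multiplicative. Identify $(x,y)$ with $(x',y')$ if
\[
x+y\lesssim x'+y'\lesssim x+y\quad\text{and}\quad
x+y'+c=x'+y+c\ \text{ for some }c\lesssim x+y .
\]
This is a congruence. For transitivity through $(x',y')$, two witnesses $c,c'$
give the witness $x'+y'+c+c'$. For multiplication by $(u,v)$, use $c(u+v)$ or
$(u+v)c$. Let $\Sg$ be the quotient semiring.

We map $\U$ to $\Sg$ by $x\mapsto(x,0)$. The element $-1=(0,1)$ is central and
has square $1$. For $X\in\Sg$, put $|X|=X-X$, and call such elements
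\emph{null}. One should think of $|X|$ as a zero that remembers the size of $X$.
The null elements form a two-sided ideal, each null $e$ satisfies $e=-e=|e|$,
and $X+|X|=X$ for all $X$.

Write $X\lesssim Y$ if the sizes of $X$ and $Y$ are so related, or equivalently
if $|X|+|Y|=|Y|$. \emph{Each summand of a sum is $\lesssim$ the sum, whatever
the signs.} Write $X\sqsupseteq Y$ if $X=Y+e$ with $e$ null. This relation is
transitive, is compatible with sums and products, and implies $Y\lesssim X$.

\begin{lemma}\label{lem.S}
Let $X,Y\in\Sg$ and $z\in\U$.

\textbf{(a)} If $X\sqsupseteq Y$ and $X\lesssim Y$, then $X=Y$.

\textbf{(b)} If $XY\lesssim1$, then $YX\lesssim1$.

\textbf{(c)} If $1\sqsupseteq X$, then $X=1$.

\textbf{(d)} If $1\sqsupseteq z$ or $1\sqsupseteq-z$ in $\Sg$, then $z=1$ in
$\U$.
\end{lemma}

\begin{proof}
\textbf{(a)} If $X=Y+e$ with $e$ null, then $e\lesssim Y$, so
$X=Y+|Y|+e=Y+|Y|=Y$.

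\textbf{(b)} This is \eqref{eq.cyc}.

\textbf{(c)} Let $X=(x,y)$. The hypothesis gives $x+y\lesssim1$ and
$x+c=1+y+c$ for some $c\lesssim1$. We may enlarge $c$ to an integer. Lemma
\ref{lem.lower} gives $1\lesssim x$, so $(x,y)$ is identified with $(1,0)$.

\textbf{(d)} Sending all letters other than sum letters to $1$ defines a
homomorphism $\pi:\U\to\mathbb{Q}_{\ge0}$. The homomorphism
$(x,y)\mapsto\pi(x)-\pi(y)$ from $\Sg$ to $\mathbb{Q}$ kills null elements, so
$1\sqsupseteq-z$ is impossible. By (c), we have $z=1$ in $\Sg$. Hence $z+m=1+m$
in $\U$ for some $m$, and Lemma \ref{lem.cancel} applies.
\end{proof}

\subsection{Tame inverses}

We apply $\lesssim$, $\sqsupseteq$ and $|\cdot|$ to matrices over $\Sg$
entrywise.

\begin{definition}
A \emph{tame inverse} of a square matrix $M$ is a matrix $N$ such that
\[
MN\sqsupseteq I,\qquad NM\sqsupseteq I,\qquad NMN\lesssim N,\qquad
\tr(MN)\lesssim1 .
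\]
\end{definition}

By Lemma \ref{lem.S}(b), the conditions $\tr(XY)\lesssim1$ and
$\tr(YX)\lesssim1$ are equivalent. By Lemma \ref{lem.S}(a), all diagonal entries
of $MN$ and $NM$ therefore equal $1$. If we permute the rows or columns of $M$,
or multiply $M$ on either side by a diagonal matrix of units, then a tame
inverse transforms like an ordinary inverse. We do not claim that tame inverses
are unique.

Call $M$ \emph{triangular} if these operations bring it to the form $I-C$ with
$C$ strictly lower triangular. Its \emph{standard inverse} is the matrix
corresponding to $N_0=I+C+C^2+\cdots$. Since $N_0=I+CN_0$, it is computed by
successive substitution.

\begin{lemma}\label{lem.tri}
The standard inverse $N_0$ of a triangular matrix $M$ is tame. Every tame
inverse $N$ of $M$ satisfies $N\sqsupseteq N_0$.
\end{lemma}

\begin{proof}
Let $M=I-C$. Then $MN_0=N_0M=I+|C|+|C^2|+\cdots$, and $N_0MN_0$ is a signed sum
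of powers of $C$. This proves the first statement.

We prove the second one row by row, writing $X_{k\bullet}$ for row $k$ of $X$.
Assume it for the rows before row $k$. Then $N_{jk}$ is null for $j<k$, so
$1=(MN)_{kk}\sqsupseteq N_{kk}$. Lemma \ref{lem.S}(c) gives $N_{kk}=1$. Hence
$(CN)_{k\bullet}\lesssim(MN)_{k\bullet}\lesssim(NMN)_{k\bullet}\lesssim
N_{k\bullet}$, and
\[
N_{k\bullet}=N_{k\bullet}+|(CN)_{k\bullet}|=(MN+CN)_{k\bullet}
\sqsupseteq(I+CN_0)_{k\bullet}=(N_0)_{k\bullet}. \qedhere
\]
\end{proof}

\begin{lemma}[Expansion]\label{lem.exp}
Let $M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. Suppose that
$A^*$ is a tame inverse of $A$ and that $S^*$ is a tame inverse of
$S=D-CA^*B$. Then $M$ has a tame inverse with lower right block $S^*$.
\end{lemma}

\begin{proof}
We use the usual block formula $N=N_1+XS^*Y$, where
\[
N_1=\begin{pmatrix}A^*&0\\0&0\end{pmatrix},\qquad
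X=\begin{pmatrix}-A^*B\\I\end{pmatrix},\qquad
Y=\begin{pmatrix}-CA^*&I\end{pmatrix}.
\]
Since $MX\sqsupseteq\left(\begin{smallmatrix}0\\S\end{smallmatrix}\right)$, we
have
$MN\sqsupseteq\left(\begin{smallmatrix}I&0\\CA^*&0\end{smallmatrix}\right)
+\left(\begin{smallmatrix}0\\I\end{smallmatrix}\right)Y\sqsupseteq I$.
Symmetrically, $NM\sqsupseteq I$. Expanding and using $A^*AA^*\lesssim A^*$ gives
\[
N_1MN_1\lesssim N_1,\qquad N_1MX\lesssim X,\qquad YMN_1\lesssim Y,\qquad
YMX\lesssim S .
\]
Together with $S^*SS^*\lesssim S^*$, these imply $NMN\lesssim N$. Finally,
$\tr(NM)=\tr(A^*A)+\tr(XS^*YM)$. The last term is $\lesssim1$ because
$\tr(S^*YMX)\lesssim\tr(S^*S)\lesssim1$.
\end{proof}

We need a converse only for rows and columns with two nonzero entries.

\begin{lemma}[Contraction]\label{lem.con}
Suppose that row $\rho$ of $M$ has entry $1$ in column $u$, entry $-1$ in column
$u'$, and zeros elsewhere. Form $M'$ by deleting row $\rho$, adding column $u$
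to column $u'$, and deleting column $u$. If $N$ is a tame inverse of $M$, then
$M'$ has a tame inverse $N'$ such that $N_{wc}\sqsupseteq N'_{wc}$ for all
$w\ne u$ and $c\ne\rho$. The same holds with the roles of rows and columns
interchanged.
\end{lemma}

\begin{proof}
Put $\lambda=N_{u\rho}$ and $\lambda'=-N_{u'\rho}$, so that
$\lambda+\lambda'=(MN)_{\rho\rho}=1$. Let $M^\circ$ be $M$ without row $\rho$,
and let $N^\circ$ be $N$ without column $\rho$. Let $\Gamma$ be the matrix that
extends a column vector $(y_w)_{w\neq u}$ by $y_u=y_{u'}$. Let $\Pi$ be the
matrix that replaces $y_{u'}$ by $\lambda'y_u+\lambda y_{u'}$ and discards
$y_u$. Then $M'=M^\circ\Gamma$ and $\Pi\Gamma=I$. We set $N'=\Pi N^\circ$.

We first show that
\begin{equation}\label{eq.sharp}
N^\circ\sqsupseteq\Gamma N' ,
\end{equation}
which includes the assertion about entries. Only the rows $u$ and $u'$ need
checking. Fix $c\ne\rho$, and put $y=N_{uc}$ and $y'=N_{u'c}$. The element
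$y-y'=(MN)_{\rho c}$ is null, so it equals $|y|+|y'|$. Adding $y'$ gives
$y+|y'|=y'+|y|$. Also, $-\lambda y'$ is a summand of $(NMN)_{uc}$, so
$\lambda y'\lesssim y$. Therefore
\[
(\lambda'y+\lambda y')+\lambda|y|=\lambda'y+\lambda y+\lambda|y'|=y .
\]
Thus $y\sqsupseteq\lambda'y+\lambda y'$, and the same holds for $y'$ by
symmetry. This proves \eqref{eq.sharp}.

We have $N^\circ M^\circ N^\circ\lesssim NMN^\circ\lesssim N^\circ$. With
\eqref{eq.sharp}, this gives
$N'M'N'\lesssim\Pi N^\circ M^\circ N^\circ\lesssim N'$.

Next let $X=M'N'$ and $Y=M^\circ N^\circ$. Then $Y\sqsupseteq X$ by
\eqref{eq.sharp}. As a principal submatrix of $MN$, the matrix $Y$ satisfies
$Y\sqsupseteq I$ and has diagonal entries $1$. By Lemma \ref{lem.S}(c), the
diagonal entries of $X$ are $1$ as well. Hence
\[
Y\lesssim XY=M'\Pi N^\circ M^\circ N^\circ\lesssim X .
\]
So $X=Y$ by Lemma \ref{lem.S}(a). Thus $M'N'\sqsupseteq I$ and
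$\tr(M'N')\lesssim1$.

Finally let $X=N'M'$ and
\[
Y=\Pi NM\Gamma=X+(\Pi N_{\bullet\rho})(M_{\rho\bullet}\Gamma).
\]
Then $Y\sqsupseteq\Pi\Gamma=I$. The only nonzero entry of
$M_{\rho\bullet}\Gamma$ is $|1|$, in column $u'$. So $Y\sqsupseteq X$, and
$\tr Y=\tr X+|\lambda'\lambda-\lambda\lambda'|\lesssim1$. As before, the
diagonal entries of $Y$ and of $X$ equal $1$. Hence
\[
Y\lesssim YX=\Pi NM\,\Gamma N'M'\lesssim\Pi NMN^\circ M'\lesssim X ,
\]
and $N'M'=Y\sqsupseteq I$. So $N'$ is tame.

Every property of $\Sg$ used here also holds for its opposite semiring.
Transposition therefore proves the last sentence of the lemma.
\end{proof}

\section{Proof of reciprocity: linear systems}\label{sec.sys}

\subsection{Systems and moves}

A \emph{system} consists of finitely many variables and a family of equations,
with $p$ fewer equations than variables. Among the variables, $n$ are
distinguished as the \emph{terminals} $\tau_1,\dots,\tau_n$; the others are
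\emph{internal}. An \emph{equation} is a formal linear form with left
coefficients in $\Sg$, and we write ``$\varphi=\varphi'$'' for the form
$\varphi-\varphi'$.

For a system $\Net$ and a $p$-element subset $B\subseteq[n]$, let $M(\Net,B)$ be
the square coefficient matrix obtained by appending one row for each $k\in B$.
This row is indexed by $k$ and represents the form $\tau_k$.

\begin{definition}
Let $Z\subseteq[n]$ have $p-1$ elements, and let $s,t\in[n]\setminus Z$ be
distinct. We say that $\Net$ \emph{yields $r$ at $(Z,s,t)$} if
$M(\Net,Z\cup\{s\})$ has a tame inverse $N$ with $r\sqsupseteq N_{\tau_t,s}$.
\end{definition}

Over a ring, this would say that $\tau_t=r\tau_s$ on the solutions with
$\tau_k=0$ for all $k\in Z$. We allow the following \emph{moves} on systems.

\begin{enumerate}
\item[(M0)] Rescale an equation or an internal variable by a unit.
\item[(M1)] Suppose that an equation reads $y=\gamma y'$, where $y$ is internal,
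$y'$ is another variable, and $\gamma$ is a unit. Delete it and substitute for
$y$ everywhere. The reverse move is also allowed.
\item[(M2)] Suppose that an internal variable $y$ occurs only on the left sides
of two equations $y=\varphi$ and $y=\varphi'$. Delete $y$ and replace them by
$\varphi=\varphi'$. The reverse move is also allowed.
\item[(M3)] For a splitting $(g,h)$ and distinct variables $y_1,y_2,z_1,z_2$,
replace
\[
y_1=gz_1+hz_2,\quad y_2=z_1-z_2
\qquad\text{by}\qquad
z_1=y_1+hy_2,\quad z_2=y_1-gy_2 .
\]
\end{enumerate}

\begin{lemma}\label{lem.moves}
Each move preserves the property of yielding $r$ at $(Z,s,t)$. Replacing the
terminals $\tau_k$ by unit multiples $\gamma_k\tau_k$ replaces $r$ by
$\gamma_tr\gamma_s^{-1}$.
\end{lemma}

\begin{proof}
The statements about rescaling are clear. The moves (M1) and (M2) are covered by
Lemma \ref{lem.con}. Their reverses are covered by Lemma \ref{lem.exp}, with a
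$1\times1$ block $A$.

For (M3), put $A=\left(\begin{smallmatrix}1&h\\1&-g\end{smallmatrix}\right)$ and
$A^*=\left(\begin{smallmatrix}g&h\\1&-1\end{smallmatrix}\right)$. Since $gh=hg$,
we have
\[
AA^*=\begin{pmatrix}1&|h|\\|g|&1\end{pmatrix},\quad
A^*A=\begin{pmatrix}1&|gh|\\|1|&1\end{pmatrix},\quad
A^*AA^*=\begin{pmatrix}g+|gh|&h+|gh|\\1+|g|&-1+|h|\end{pmatrix}.
\]
As $g,h\lesssim1$, the matrix $A^*$ is a tame inverse of $A$. The old equations
are $y=A^*z$. Introduce internal variables $\tilde y_1,\tilde y_2$, and replace
the old equations by the four equations $A\tilde y=z$ and $\tilde y=y$. The
Schur complement of the block $A$ is the old system, so Lemma \ref{lem.exp}
shows that the enlarged system yields $r$. Two moves (M1) now remove $\tilde y$
and leave $Ay=z$.
\end{proof}

\subsection{The system of a labeling}

Let $W$ be a map from $P$ to the units of $\U$. The system $\Net(W)$ has
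variables $\psi(i,j)$ for $1\le i\le p$ and $0\le j\le q$, and equations
\[
\mathsf V(i,j):\qquad \psi(i,j)=W(i,j)\big(\psi(i-1,j)+\psi(i,j-1)\big)
\qquad\text{for }(i,j)\in P .
\]
Terms $\psi(0,j)$ are omitted. The terminals are $\tau_i=\psi(i,0)$ for
$i\in[p]$ and $\tau_{p+j}=\psi(p,j)$ for $j\in[q]$. So the index of a terminal
is the sum of its coordinates.

For $(i,j)\in P$, define the $(p-1)$-element set
\[
Z(i,j)=\{2,\dots,i\}\cup\{i+j+1,\dots,p+j\}.
\]

\begin{lemma}[Reading a label]\label{lem.read}
Let $x$ be a labeling over $\U$ such that $a=x(0)$ is a unit and
$x(v)=W(v)x^\dn(v)$ for all $v\in P$. Let $(i,j)\in P$ and $Z=Z(i,j)$.

\textbf{(a)} If $\Net(W)$ yields $r$ at $(Z,1,i+j)$, then
$r\sqsupseteq\pm x(i,j)a^{-1}$ for some sign.

\textbf{(b)} If $x(i,j)$ is a unit, then $\Net(W)$ yields $\pm a\,x(i,j)^{-1}$
at $(Z,i+j,1)$ for some sign.
\end{lemma}

\begin{proof}
We show that $M=M(\Net(W),Z\cup\{1\})$ is triangular, by listing an order in
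which its equations determine the variables. At the same time, we compute the
column of its standard inverse indexed by $1$. So we start with $\tau_1=1$ and
with $\tau_k=0$ for $k\in Z$.

\begin{enumerate}
\item For $k\le i$ and $l\ge1$, determine $\psi(k,l)$ from $\mathsf V(k,l)$, in
order of increasing $k+l$. This gives $\psi(k,l)=x(k,l)a^{-1}$.
\item Consider the region $k>i$, $l\le j$, $k+l>i+j$. Its terminals are
$\tau_{i+j+1},\dots,\tau_{p+j}$. Determine each of its other variables
$\psi(k,l)$ from $\mathsf V(k+1,l)$, in order of decreasing $k$. These equations
stay inside the region, so all values there are exactly $0$.
\item For $k>i$ and $k+l\le i+j$, determine $\psi(k,l)$ from $\mathsf V(k,l+1)$,
in order of increasing $k$ and, for fixed $k$, decreasing $l$. If $k+l=i+j$,
then $\psi(k,l+1)=0$ by step 2, so $\psi(k,l)=-\psi(k-1,l+1)$.
\item For $k>i$ and $l>j$, determine $\psi(k,l)$ from $\mathsf V(k,l)$, in order
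of increasing $k+l$.
\end{enumerate}
Each equation is used once, and the variable that it determines has a unit
coefficient. So $M$ is triangular. Steps 1 and 3 give
$\tau_{i+j}=\pm x(i,j)a^{-1}$. Part (a) follows from Lemma \ref{lem.tri}.

For (b), let $A$ be obtained from $M(\Net(W),Z\cup\{i+j\})$ by deleting the
appended row $i+j$ and the column $\tau_1$. It is also $M$ without the appended
row $1$ and the column $\tau_1$, so it is triangular. Use its standard inverse
in Lemma \ref{lem.exp}. The $1\times1$ Schur complement is the value
$\pm x(i,j)a^{-1}$ just computed. This is a unit, and its inverse is a tame
inverse.
\end{proof}

\subsection{Rowmotion rotates the terminals}

For a regular labeling $f$ over $\U$, put
\[
W_f(v)=f(v)\,f^\dn(v)^{-1},\qquad W'_f(v)=f^\up(v)\,f(v)^{-1}.
\]
By \eqref{eq.L}, we have $(Lf)(v)=W'_f(v)(Lf)^\dn(v)$. In particular,
$W'_f=W_{Lf}$ if $Lf$ is regular.

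\begin{lemma}[Rotation lemma]\label{lem.rot}
Let $f$ be regular. Rescale and renumber the terminals of $\Net(W_f)$ by
\[
\tau'_k=\tau_{k+1}\ \ (k<p),\qquad
\tau'_k=-\tau_{k+1}\ \ (p\le k<n),\qquad
\tau'_n=-ba^{-1}\tau_1 .
\]
The resulting system can be transformed by moves into $\Net(W'_f)$.
\end{lemma}

\begin{proof}
Write $\psi'(i,j)$ and $\mathsf V'(i,j)$ for the variables and equations of
$\Net(W'_f)$, whose terminals are the $\tau'_k$. Put
$\omega=a^{-1}\tau_1=-b^{-1}\psi'(p,q)$. We shall use internal variables
$\theta(v)$ for $v\in P$, and the equations
\begin{align*}
\mathsf E(i,j):&\quad \theta(i+1,j)-\theta(i,j)=f(i,j)^{-1}\psi'(i,j-1),\\
\mathsf F(i,j):&\quad \theta(i,j)-\theta(i,j+1)=f(i,j)^{-1}\psi'(i-1,j),\\
\mathsf G(i,j):&\quad \theta(i+1,j+1)=g\,\theta(i+1,j)+h\,\theta(i,j+1)
\qquad(i<p,\ j<q).
\end{align*}
Here $\theta(i,q+1)$ means $\omega$, and the terms $\theta(p+1,j)$ and
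$\psi'(0,j)$ are omitted. In $\mathsf G(i,j)$, the splitting is
$g=s^{-1}f(i+1,j)$, $h=s^{-1}f(i,j+1)$, where $s=f(i+1,j)+f(i,j+1)$.

For an order ideal $J$ of $P$, define a system $\Net_J$. Its internal variables
are the $\theta(v)$ with $v\notin J$ and the $\psi'(i,j)$ with $(i,j)\in J$ and
$i<p$. Its equations are the $\mathsf V'(v)$ with $v\in J$, together with the
following ones for each $(i,j)\in P\setminus J$:
\begin{itemize}
\item $\mathsf E(i,j)$, if $j=1$ or $i=p$ or $(i,j-1)\in J$;
\item $\mathsf F(i,j)$, if $i=1$ or $(i-1,j)\in J$;
\item $\mathsf G(i,j)$, if $i<p$ and $j<q$.
\end{itemize}
Then $\Net_P=\Net(W'_f)$.

\medskip\noindent\emph{From $\Net(W_f)$ to $\Net_\varnothing$.}
Substitute $\psi(v)=f(v)\theta(v)$ for all $v\in P$. For $v=(i,j)$ with $i<p$,
this is (M0). For $i=p$, it is a reverse move (M1), which creates the equation
$\mathsf E(p,j)$. After rescaling, $\mathsf V(i+1,1)$ becomes $\mathsf E(i,1)$,
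and $\mathsf V(i+1,j+1)$ becomes $\mathsf G(i,j)$. The $q$ equations
$\mathsf V(1,j)$ become the chain
\[
\omega=\theta(1,1)=\dots=\theta(1,q),
\]
whereas the $q$ equations $\mathsf F(1,j)$ form the chain
\[
\theta(1,1)=\dots=\theta(1,q)=\omega .
\]
Contracting either chain by (M1) gives the same system. So we may replace the
first chain by the second, and we obtain $\Net_\varnothing$.

\medskip\noindent\emph{From $\Net_J$ to $\Net_{J\cup\{(i,j)\}}$, where $(i,j)$ is
minimal in $P\setminus J$.}
By minimality, $\theta(i,j)$ occurs only in $\mathsf E(i,j)$ and
$\mathsf F(i,j)$, and both are present. Eliminating it by (M2) gives
\begin{equation}\label{eq.four}
\theta(i+1,j)-\theta(i,j+1)=f(i,j)^{-1}\big(\psi'(i-1,j)+\psi'(i,j-1)\big).
\end{equation}
Let $H=f^\up(i,j)$. Up to rescaling, $\mathsf V'(i,j)$ is \eqref{eq.four} with
its left side replaced by $H^{-1}\psi'(i,j)$.

Suppose first that $i<p$. A reverse move (M2) introduces $\psi'(i,j)$, and
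replaces \eqref{eq.four} by $\mathsf V'(i,j)$ and
\begin{equation}\label{eq.D}
H^{-1}\psi'(i,j)=\theta(i+1,j)-\theta(i,j+1).
\end{equation}
If $j=q$, then $H=f(i+1,q)$, and \eqref{eq.D} is $\mathsf F(i+1,q)$. If $j<q$,
apply (M3) to $\mathsf G(i,j)$ and \eqref{eq.D}, with
\[
y_1=\theta(i+1,j+1),\quad y_2=H^{-1}\psi'(i,j),\quad
z_1=\theta(i+1,j),\quad z_2=\theta(i,j+1).
\]
The identity in the proof of Lemma \ref{lem.inv} gives
$H=f(i+1,j)h=f(i,j+1)g$. So the two new equations are $\mathsf F(i+1,j)$ and
$\mathsf E(i,j+1)$.

Now suppose that $i=p$. If $j=q$, then $H=b$, and \eqref{eq.four} is already
$\mathsf V'(p,q)$. If $j<q$, then $H=f(p,j+1)$, and the system contains the
equation $\mathsf E(p,j+1)$, which reads $-\theta(p,j+1)=H^{-1}\psi'(p,j)$.
Contracting it by (M1) has the same result whether the system contains
\eqref{eq.four} or $\mathsf V'(p,j)$. So we may replace the former by the
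latter.

In every case we have reached $\Net_{J\cup\{(i,j)\}}$. Adding the elements of
$P$ one at a time proves the lemma.
\end{proof}

\section{Proof of reciprocity: conclusion}\label{sec.end}

\begin{proof}[Proof of Theorem \ref{thm.back}]
By Lemma \ref{lem.univ}, we may work over $\U$. Write $v=(i,j)$ and
$v^\sim=(i',j')$, so that $\ell=i+j-1$. By Lemma \ref{lem.read}(b), the system
$\Net(W_f)$ yields $\pm af(v)^{-1}$ at $(Z(i,j),\,i+j,\,1)$.

Apply Lemma \ref{lem.rot} to $f,Lf,\dots,L^{\ell-1}f$ in turn. We arrive at
$\Net(W)$ with $W=W'_{L^{\ell-1}f}$, and all indices of terminals have decreased
by $\ell$ modulo $n$. More precisely:
\begin{itemize}
\item the terminal with index $i+j$ now has index $1$, and has changed only by a
sign;
\item the terminal with index $1$ now has index $n+1-\ell=i'+j'$, and has been
multiplied by $\pm ba^{-1}$;
\item the set $Z(i,j)$ has become
$\{i'+j'+1,\dots,p+j'\}\cup\{2,\dots,i'\}=Z(i',j')$.
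\end{itemize}
By Lemma \ref{lem.moves}, the system $\Net(W)$ yields $\pm bf(v)^{-1}$ at
$(Z(i',j'),\,1,\,i'+j')$. Lemma \ref{lem.read}(a), applied to $x=L^\ell f$,
gives
\[
\pm bf(v)^{-1}\sqsupseteq\pm(L^\ell f)(v^\sim)\,a^{-1}.
\]
Hence $1\sqsupseteq\pm z$ for $z=(L^\ell f)(v^\sim)\,a^{-1}f(v)\,b^{-1}\in\U$.
By Lemma \ref{lem.S}(d), we have $z=1$ in $\U$. This is the claim.
\end{proof}

By Section \ref{sec.red}, Theorems \ref{thm.per} and \ref{thm.rec} are now
proved.

\section{Other posets: the triangles}\label{sec.other}

Consider the following subposets of the square $Q=[p]\times[p]$:
\begin{gather*}
\operatorname{Tria}(p)=\{(i,k)\in Q:i\le k\},\\
\nabla(p)=\{(i,k)\in Q:i+k<p+1\},\qquad
\Delta(p)=\{(i,k)\in Q:i+k>p+1\}.
\end{gather*}
We use the standard semiring $\K'$ of leading terms over $\K$. Its elements are
the symbols $x\eps^d$ with $x\in\K$ and $d\in\mathbb{Z}$, and
\[
x\eps^d\cdot y\eps^e=xy\,\eps^{d+e},\qquad
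x\eps^d+y\eps^d=(x+y)\eps^d,\qquad
x\eps^d+y\eps^e=x\eps^d\ \text{ if }d<e .
\]
It contains $\K$, and $\eps$ is a central unit with $1+\eps=1$. Note that $\K'$
is not a ring, even if $\K$ is.

In both proofs below, we write $x_t=R^tf$; all labels of these labelings are
units by Lemma \ref{lem.units}. We unfold them to unit labels $X_t(v)$ on $Q$
that satisfy
\begin{equation}\label{eq.X}
X_{t+1}(v)=X_t^\dn(v)\,X_t(v)^{-1}\,X_{t+1}^\up(v).
\end{equation}

\subsection{The ``right half'' triangle}

\begin{theorem}[{\cite[Conjecture 13.7]{GR23}}]\label{thm.tria}
Let $f$ be a labeling of $\operatorname{Tria}(p)$ over any semiring, with
$R^{2p}f\ne\bot$. Then $a$ and $b$ are units, and
$(R^{2p}f)(v)=ab^{-1}f(v)a^{-1}b$ for all $v$.
\end{theorem}

\begin{proof}
For $0\le t\le2p$, let $e\in\{0,1\}$ be the parity of $t$. For $v=(i,k)\in Q$,
let $\bar v=(\min\{i,k\},\max\{i,k\})$. Put $X_t(0)=a$, $X_t(1)=\eps b$, and
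\[
X_t(v)=\begin{cases}
\eps^{1-e}x_t(\bar v)&\text{if $i-k$ is positive and odd},\\
\eps^{e}x_t(\bar v)&\text{otherwise.}
\end{cases}
\]
Each of the four quantities in \eqref{eq.X} is a power of $\eps$ times the
corresponding quantity for $x$ at $\bar v$. The exponents are as follows.
\[
\begin{array}{l|cccc}
i-k&X_t^\dn(v)&X_t(v)&X_{t+1}^\up(v)&X_{t+1}(v)\\\hline
\text{negative}&e&e&1-e&1-e\\
\text{zero}&0&e&1&1-e\\
\text{positive and odd}&e&1-e&1-e&e\\
\text{positive and even}&1-e&e&e&1-e
\end{array}
\]
The second row uses $1+\eps=1$ and $(1+\eps^{-1})^{-1}=\eps$, or, at the two
corners, the definitions of $X_t(0)$ and $X_t(1)$. In every row, the first entry
minus the second plus the third equals the fourth. So \eqref{eq.X} holds, and
$X_t=R^tX_0$. Theorem \ref{thm.per} over $\K'$ now gives the claim, since the
two powers of $\eps$ coming from $X_0(1)$ cancel.
\end{proof}

\subsection{The $\Delta$ and $\nabla$ triangles}

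Write $(i,k)'=(k,i)$, $0'=0$ and $1'=1$.

\begin{theorem}[{\cite[Conjectures 13.3 and 13.4]{GR23}}]\label{thm.delta}
Let $p\ge2$, and let $f$ be a labeling of $\Delta(p)$ or $\nabla(p)$ over any
semiring, with $R^pf\ne\bot$. Then $a$ and $b$ are units, and
$(R^pf)(v)=ab^{-1}f(v')a^{-1}b$ for all $v$.
\end{theorem}

\begin{proof}
The claim is clear for $v\in\{0,1\}$. Let $(i,k)^*=(p+1-k,\,p+1-i)$, $0^*=1$ and
$1^*=0$. This reflection reverses the order on $\widehat Q$ and fixes the
elements of rank $p$.

We first treat $\nabla(p)$, which consists of the elements of $Q$ of rank less
than $p$. For $1\le t\le p$, put $X_t(0)=a$ and $X_t(1)=\eps^{-1}ba^{-1}b$.
Define $X_t$ on the elements of $Q$ of rank at most $p+t$ by
\begin{align*}
X_t(v)&=x_t(v)&&\text{for }v\in\nabla(p),\\
X_t(i,p+1-i)&=\eps^{-e}b&&\text{where $e\in\{0,1\}$ is the parity of $i+t$},\\
X_t(v^*)&=\eps^{-1}b\,x_{t+\rank v-p}(v)^{-1}b&&\text{for }v\in\nabla(p)
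\text{ with }\rank v\ge p-t .
\end{align*}
We check \eqref{eq.X} for $1\le t<p$ at all elements of rank at most $p+t$.

\begin{itemize}
\item At $v\in\nabla(p)$, it is the recurrence for $x$. If $v$ is maximal in
$\nabla(p)$, we use $(b^{-1}+\eps b^{-1})^{-1}=b$.
\item Let $v$ have rank $p$. The element $s=X_t^\dn(v)$ is a unit. Indeed, if
$v$ has two lower covers, then they are the two upper covers of an element $u$
of $\nabla(p)$. As $t\ge1$, the element $x_t^\up(u)$ exists, and Lemma
\ref{lem.inv} applies. Now $X_{t+1}^\up(v)=\eps^{-1}bs^{-1}b$. So the right side
of \eqref{eq.X} is $\eps^{e-1}b$, as required.
\item Consider $v^*$ with $v\in\nabla(p)$, and let $d=t+\rank v-p$. Then
\[
X_t^\dn(v^*)=\eps^{-1}b\,x_{d+1}^\up(v)^{-1}b,\qquad
X_{t+1}^\up(v^*)=\eps^{-1}b\,x_d^\dn(v)^{-1}b .
\]
For maximal $v$, the first formula says that $b+\eps^{-1}b=\eps^{-1}b$. The
right side of \eqref{eq.X} is therefore $\eps^{-1}b\,x_{d+1}(v)^{-1}b$, as
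required.
\end{itemize}

In particular, $X_{p-1}$ and $X_p$ are defined on all of $Q$, and
$X_p=RX_{p-1}$ is regular. We show by induction on $r=0,\dots,p-1$ that $L^rX_p$
is regular and agrees with $X_{p-r}$ in ranks at most $2p-r$. The agreement
follows from \eqref{eq.L} and \eqref{eq.X}, working from bottom to top. So the
labels in these ranks are units. An element of higher rank has an antipode of
rank $\ell<r$, and its label is a unit by Theorem \ref{thm.back} applied to
$L^{r-\ell}X_p$. Lemma \ref{lem.reg}(b) completes the induction.

Now let $v\in\nabla(p)$ have rank $r$. Theorem \ref{thm.back} gives
$X_{p-r}(v^\sim)=X_p(1)X_p(v)^{-1}a$. Since $v^\sim=(v')^*$, this reads
\[
\eps^{-1}b\,x_0(v')^{-1}b=\eps^{-1}ba^{-1}b\,x_p(v)^{-1}a .
\]
Hence $x_p(v)=ab^{-1}x_0(v')a^{-1}b$.

Finally, let $f$ be a labeling of $\Delta(p)$. Define labelings of $\nabla(p)$
by $y_t(v)=x_{p-t}(v^*)^{-1}$, so that $y_t(0)=b^{-1}$ and $y_t(1)=a^{-1}$.
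Rearranging \eqref{eq.R} gives
$y_{t+1}(v)=y_{t+1}^\up(v)\,y_t(v)^{-1}y_t^\dn(v)$. So $y_0,\dots,y_p$ is a
rowmotion orbit over the opposite semiring of $\K$. The case already proved,
written in $\K$, gives $y_p(v)=a^{-1}b\,y_0(v')\,ab^{-1}$. Taking inverses and
rearranging proves the claim.
\end{proof}

\subsection{Trapezoids}

The remaining periodicity conjecture of \cite{GR23}, Conjecture 13.8, concerns
trapezoids. Its commutative case was proved by Johnson and Liu \cite{JL23}. The
noncommutative case is not settled here.

\end{document}
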